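\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}

\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\Linf}{\mathscr{L}^{\infty}}
\newcommand{\bi}{\bar{\iota}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\title{On the subfactors contained in the Morita class of quantum $SU(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The compact quantum groups Morita equivalent to some $SU_q(2)$ are the free orthogonal quantum groups $O_F^+$. For $F$ of size $n$, we determine which irreducible standard invariants of index at most $(n-10)/8$ arise from an inclusion of two coideals of $O_F^+$. If $O_F^+$ is not of Kac type, all of them do. If it is of Kac type, exactly those satisfying a divisibility condition do, and this condition is necessary for every compact quantum group of Kac type. It follows that there is a single compact quantum group which contains, for every irreducible subfactor of finite index, two coideals forming a subfactor with the same standard invariant.
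\end{abstract}

\noindent \emph{Keywords}: compact quantum group; coideal; subfactor; standard invariant; Morita equivalence

\medskip
\noindent \emph{Mathematics subject classification}: 46L67; 46L37; 20G42; 18M20

\section*{Introduction}

The coideals of a compact quantum group can carry symmetries quite unlike those of the quantum group itself. A striking instance was found by De Commer \cite{DeC1}. From the standard Podle\'s sphere, a coideal of $\Linf(SU_q(2))$, he obtained a Morita equivalence between the dual of $SU_q(2)$ and the dual of the non-compact, non-regular quantum group $\widetilde{E}_q(2)$. His construction needs an infinite-dimensional irreducible projective representation, and these do not exist in the Kac case \cite{DeC2}. One may therefore ask which symmetries can occur among the coideals of compact quantum groups, and how the answer depends on the Kac condition.

We answer both questions for inclusions of finite index. Let a compact quantum group $\G$ act minimally on a factor $M$, with fixed point algebra $N$. By \cite{ILP,Tom}, the coideals of $\G$ correspond to the intermediate subfactors of $N\subseteq M$. We say that a standard invariant \emph{occurs} for this action if it is that of $P_0\subseteq P_1$ for some
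\[ N\subseteq P_0\subseteq P_1\subseteq M.\]
A standard invariant of index $\delta^2$ is called \emph{divisible} if the dimensions of its $P_0$-$P_1$-bimodules are integer multiples of $\delta$. This forces the index to be an integer. Our main result, Theorem \ref{TheoMain}, states the following.
\begin{itemize}
\item If $\G$ is of Kac type, only divisible standard invariants occur.
\item If $\G=O_F^+$ with $F$ of size $n$, every divisible irreducible standard invariant with $8\delta^2+10\leq n$ occurs.
\item If moreover $O_F^+$ is not of Kac type, \emph{every} irreducible standard invariant with $8\delta^2+10\leq n$ occurs.
\end{itemize}
For example, the standard invariant of the Haagerup subfactor occurs for every non-Kac $O_F^+$ of size at least $45$, however close $F$ is to the identity. It occurs for no compact quantum group of Kac type. Corollary \ref{CorUniv} gives one compact quantum group whose own coideals realize all irreducible standard invariants, and hence all Jones indices.

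The closest earlier result is that of Nikshych and Vainerman \cite{NV}, who described subfactors of finite depth by coideals of finite quantum \emph{groupoids}. For compact quantum groups, the constructions of Banica \cite{Ban2,Ban3} and of Tarrago and Wahl \cite{TW} produce particular classes of standard invariants, and Hoshino \cite{Hos} studies coideals of finite index in the whole algebra. In another direction, every subfactor of finite index gives an ergodic action of some $SU_q(2)$ or $O_F^+$ as soon as the index is large enough \cite{PR,DY}. Taipe and Wang \cite{TaW} have shown that such an action, with a Yetter--Drinfeld structure, remembers the planar algebra. These ergodic actions need not be coideals, and they encode the invariant in one algebra rather than in an inclusion.

Our main tool is the description by weighted graphs of the module categories for $SU_q(2)$, and of the functors between them, due to De Commer and Yamashita \cite{DY} (see also \cite{EO}). We place a copy of one half of the principal graph at each vertex of a suitable tree. The standard invariant then acts on the resulting module categories. The essential step is to construct a module functor to Hilbert spaces which sends a prescribed vertex to $\C$. In general the weights of the graph are not ratios of integers, and a single eigenvalue of $F^*F$ different from $1$ turns out to be enough to absorb the rounding errors.

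The theorem concerns standard invariants only. It does not prescribe the factors $P_i$, and it says nothing about which invariants are realized by hyperfinite subfactors. The bound $8\delta^2+10$ is not claimed to be optimal.

The \emph{first section} collects the background. In the \emph{second section} we build the module categories, and in the \emph{third section} the functor to Hilbert spaces. The \emph{fourth section} turns these data into subfactors. The \emph{fifth section} treats the Kac obstruction and completes the proof.

\medskip
\noindent \emph{Conventions and notation}

\smallskip
\noindent Von Neumann algebras have separable predual, and homomorphisms between them are unital, normal and $^*$-preserving. For homomorphisms $\rho,\sigma:P\to P'$ we put
\[\Hom(\rho,\sigma)=\{T\in P'\mid T\rho(x)=\sigma(x)T\textrm{ for all }x\in P\}.\]
Abstract C$^*$-categories have finite direct sums, subobjects and finite-dimensional morphism spaces, and functors are linear and $^*$-preserving. We compose $1$-morphisms by juxtaposition, and write $\otimes$ for the horizontal composition of $2$-morphisms. The symbol $\iota$ always denotes an inclusion, and $\id$ the identity.

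\section{Standard invariants, minimal actions and module categories}

\subsection{Standard invariants}

\begin{Def}
An \emph{irreducible standard invariant} is a pair $(\cC,\iota)$. Here $\cC$ is a rigid C$^*$-$2$-category with objects $0,1$ and simple identity $1$-morphisms $1_0,1_1$, and $\iota:0\to 1$ is a simple $1$-morphism. We require every simple $1$-morphism to be contained in an alternating word in $\iota$ and its conjugate $\bi$.
\end{Def}

We take $\cC$ to be strict, and write $\cC_{ij}$ for the category of $1$-morphisms from $j$ to $i$. We write $d(X)$ for the dimension of $X$ in the sense of \cite{LR}, and put $\delta=d(\iota)$. The \emph{index} is $\delta^2$. We fix a standard solution of the conjugate equations,
\[ r:1_0\to\bi\iota,\qquad \bar r:1_1\to\iota\bi,\qquad r^*r=\bar r^*\bar r=\delta.\]

An irreducible inclusion $\iota:P_0\to P_1$ of type III factors has finite index if and only if it has a conjugate homomorphism in this sense \cite{Lon}. Its standard invariant is then the $2$-category generated by $\iota$ and $\bi$. For factors of other types we first tensor with a type III factor, which does not change the higher relative commutants.

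\begin{Def}
We call $(\cC,\iota)$ \emph{divisible} if $d(X)/\delta$ is an integer for every $X\in\cC_{10}$.
\end{Def}

Taking $X=\iota\bi\iota$ shows that the index is then an integer. Group-subgroup subfactors are divisible, and so are the Temperley--Lieb--Jones invariants of integer index. The invariant of index $9$ given by the three-dimensional representation of $SO(3)$ is not.

\subsection{Minimal actions}\label{SecMin}

An action $\alpha:M\to M\bar\otimes\Linf(\G)$ of a compact quantum group on a factor is \emph{minimal} if every irreducible representation of $\G$ appears in it and the fixed point algebra $N$ satisfies $N'\cap M=\C$. We write $E:M\to N$ for the conditional expectation given by the Haar state.

A \emph{(left) coideal} is a von Neumann subalgebra $B\subseteq\Linf(\G)$ with $\Delta(B)\subseteq\Linf(\G)\bar\otimes B$. By \cite{Tom}, which extends \cite{ILP}, the map
\[ B\mapsto M(B)=\{x\in M\mid \alpha(x)\in M\bar\otimes B\}\]
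is a lattice isomorphism from the coideals onto the intermediate subfactors of $N\subseteq M$.

If we tensor $M$ with a type III factor carrying the trivial action, each $M(B)$ is tensored with the same factor. Hence the same standard invariants occur, and \emph{we assume from now on that $N$ is of type III}. Every intermediate subfactor has a normal expectation onto $N$, so it is of type III as well.

We use two further facts from \cite{ILP,Tom}.
\begin{enumerate}
\item[(M1)] For each finite-dimensional unitary representation $U$ there are isometries $s_i\in M$ with $\sum_i s_is_i^*=1$ whose span $\sH_U$ is $\alpha$-invariant and carries $U$.
\item[(M2)] If $\G$ is of Kac type and $P$ is an intermediate subfactor, the spaces $(\sH_U\cap P)^*N$ span a $\sigma$-weakly dense subspace of $P$.
\end{enumerate}
The formula $\gamma_U(z)=\sum_i s_izs_i^*$ defines an endomorphism of $N$. For an intermediate subfactor $P$, let $\kappa_P:N\to P$ be the inclusion. Since $N'\cap M=\C$, we have
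\begin{equation}\label{EqHom}
\Hom(\kappa_P\gamma_U,\kappa_P\gamma_V)=P\cap\sH_V\sH_U^*,
\end{equation}
where $\sH_V\sH_U^*$ denotes the linear span, identified with $B(\sH_U,\sH_V)$. For $P=N$ this is the space of intertwiners from $U$ to $V$.

\begin{Def}
We write $\cM(P)$ for the C$^*$-category of homomorphisms $N\to P$ which are contained in some $\kappa_P\gamma_U$, with a zero object adjoined.
\end{Def}

\subsection{Free orthogonal quantum groups and their module categories}\label{SecMod}

Let $H=\C^n$ with $n\geq 2$, and let $j$ be an antilinear operator on $H$ with $j^2=c\in\{1,-1\}$. Its matrix $F$ satisfies $F\bar F=c$. For an orthonormal basis $(e_i)$ put
\[ R=\sum_i e_i\otimes je_i,\qquad D=\Tr(j^*j)\geq n.\]
Then $R^*R=D$, $(R^*\otimes1)(1\otimes R)=c$, and $(\xi^*\otimes 1)R=j\xi$ for $\xi\in H$.

The quantum group $O_F^+$ is universal for having a unitary representation $u$ on $H$ such that $R$ is invariant. It is of Kac type if and only if $j^*j=1$. The intertwiners between the tensor powers of $u$ have the Temperley--Lieb diagrams in $R$ as a basis \cite{Ban1}. By \cite{BDV}, $O_F^+$ is monoidally equivalent to $SU_q(2)$ for $q+q^{-1}=-cD$, and every compact quantum group monoidally equivalent to $SU_q(2)$ is of this form. In the terminology of \cite{DeC1}, these are the compact members of the Morita class of $SU_q(2)$.

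\emph{Until the end of the fourth section, $\G=O_F^+$.} By the universal property of the Temperley--Lieb category, its module categories can be described as follows.

\begin{Def}
A \emph{module category} is a C$^*$-category $\cM$ with an endofunctor, written $m\mapsto mu$ and $T\mapsto T\otimes1$, and natural morphisms $R_m:m\to muu$ such that
\[ R_m^*R_m=D,\qquad (R_m^*\otimes1)R_{mu}=c.\]
It is \emph{connected} if for all simple $x,y$ there is a $k$ with $y$ contained in $xu^k$.

A \emph{module functor} is a functor $\Phi$ with natural unitaries $\Phi(mu)\cong\Phi(m)u$ which carry $\Phi(R_m)$ to $R_{\Phi(m)}$. A \emph{morphism} of module functors is a natural transformation $\eta$ with $\eta_{mu}=\eta_m\otimes1$ under these identifications.
\end{Def}

The finite-dimensional Hilbert spaces form a module category, with $Ku=K\otimes H$ and $R_K=1\otimes R$. A module functor into this category will be called a \emph{fibre functor}.

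For $g:m'\to mu$ in a module category, put
\[ g^\sharp=(g^*\otimes1)R_m:m\to m'u.\]
This operation is antilinear, and the defining relations give
\begin{equation}\label{EqSharp}
g^{\sharp\sharp}=cg,\qquad (g^\sharp)^*g^\sharp=R_m^*(gg^*\otimes1)R_m.
\end{equation}

Suppose that no simple object $x$ of $\cM$ is contained in $xu$. We attach a graph to $\cM$ whose vertices are representatives of the simple objects. For each unordered pair of vertices choose an order $(x,y)$, and an orthonormal basis $(g_e)$ of $\Hom(y,xu)$ for which the $g_e^\sharp$ are pairwise orthogonal. We call $e$ an \emph{edge from $x$ to $y$}, of \emph{weight} $w(e)=\|g_e^\sharp\|^2$. The opposite edge $\bar e$ goes from $y$ to $x$, and we put
\[ g_{\bar e}=w(e)^{-1/2}g_e^\sharp,\qquad w(\bar e)=w(e)^{-1}.\]
The $g_{\bar e}$ form an orthonormal basis of $\Hom(x,yu)$. By \eqref{EqSharp}, the weights of the edges leaving any vertex add up to $D$.

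The next lemma is a form of the description of equivariant maps in \cite{DY}.

\begin{Lem}\label{LemFibre}
Suppose given finite-dimensional Hilbert spaces $K_x$ and, for each chosen edge $e$ from $x$ to $y$, an operator $V_e:K_y\to K_x\otimes H$. Put $V_{\bar e}=w(e)^{-1/2}V_e^\sharp$. Assume that for each $x$ the operators $V_f$, with $f$ leaving $x$, are isometries satisfying $\sum_fV_fV_f^*=1$. Then there is a fibre functor $\cF$ with $\cF(x)=K_x$.
\end{Lem}

\begin{proof}
Put $\cF(m)=\bigoplus_x\Hom(x,m)\otimes K_x$. The unitaries $\sum_fV_f\cF(g_f)^*:\cF(xu)\to K_x\otimes H$ extend to natural unitaries $\cF(mu)\cong\cF(m)\otimes H$. They identify $\cF(g_f)$ with $V_f$. By \eqref{EqSharp} they also identify $\cF(g_f^\sharp)$ with $V_f^\sharp$, for both orientations of $f$. Hence $R_x=\sum_f(g_f\otimes1)g_f^\sharp$ is carried to $\sum_f(V_f\otimes1)V_f^\sharp=1\otimes R$.
\end{proof}

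\section{A standard invariant as a symmetry of module categories}\label{SecTree}

Fix an irreducible standard invariant $(\cC,\iota)$ with $D\geq\delta^2+3$. Fix also an integer $\ell\geq0$ and numbers $\theta_0,\ldots,\theta_{\ell-1}\in\{1,\frac12\}$. These will be specified in the next section.

\subsection{The module categories}

Let $\mathcal T$ be the tree obtained from the path with vertices $-1,0,1,\ldots,\ell$ by attaching an infinite ray to each of these vertices. Put $\lambda(t)=1$ for the vertex $-1$ and the vertices of its ray, and $\lambda(t)=0$ otherwise.

For adjacent vertices $t\sim t'$ we define a number $a(t,t')>0$. On the path, put
\[ a(0,-1)=\delta^2,\quad a(-1,0)=1,\quad a(k,k+1)=\theta_k,\quad a(k+1,k)=\theta_k^{-1}\qquad(0\leq k<\ell).\]
On the rays, define $a$ recursively by requiring $a(t,t')a(t',t)=1$ on their edges, and
\begin{equation}\label{EqFair}
\sum_{t'\sim t}a(t,t')=D\qquad\textrm{for all }t\in\mathcal T.
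\end{equation}
At a vertex of the path, the edges of the path contribute at most $\delta^2+2$ to this sum. So the first outward value on each ray is at least $1$. An outward value $a\geq1$ is followed by $D-a^{-1}\geq1$, so all values are positive.

Next we define $Z_{tt'}\in\cC_{\lambda(t)\lambda(t')}$ and $S_{tt'}:1_{\lambda(t)}\to Z_{tt'}Z_{t't}$. Put $\varepsilon(t)=1$ if $t$ is at even distance from $0$, and $\varepsilon(t)=c$ otherwise. Set
\[ Z_{0,-1}=\bi,\qquad Z_{-1,0}=\iota,\qquad S_{0,-1}=\delta^{1/2}r,\qquad S_{-1,0}=c\,\delta^{-1/2}\bar r.\]
On all other edges set $Z_{tt'}=1_{\lambda(t)}$ and $S_{tt'}=\varepsilon(t)a(t,t')^{1/2}$. In all cases
\begin{equation}\label{EqS}
S_{tt'}^*S_{tt'}=a(t,t'),\qquad (S_{tt'}^*\otimes1)(1\otimes S_{t't})=c.
\end{equation}

\begin{Def}
For $i\in\{0,1\}$, let $\cM_i=\bigoplus_{t\in\mathcal T}\cC_{i\lambda(t)}$, and write $(v,t)$ for the object $v$ placed in the summand $t$. We put
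\[ (v,t)u=\bigoplus_{t'\sim t}(vZ_{tt'},t').\]
The morphism $R_{(v,t)}$ has component $1_v\otimes S_{tt'}$ in the summand $(vZ_{tt'}Z_{t't},t)$ of $(v,t)uu$, and its other components are zero.
\end{Def}

By \eqref{EqFair} and \eqref{EqS}, each $\cM_i$ is a module category. Every $X\in\cC_{ji}$ gives a module functor
\[ X:\cM_i\to\cM_j,\qquad (v,t)\mapsto(Xv,t),\]
and this assignment is compatible with composition.

\begin{Prop}\label{PropFull}
The module categories $\cM_i$ are connected. For $X,X'\in\cC_{ji}$, the morphisms between the corresponding module functors are exactly the $T\otimes1$ with $T\in\Hom(X,X')$, and $T$ is unique.
\end{Prop}

\begin{proof}
Choose $t\in\{0,-1\}$ with $\lambda(t)=i$, and put $o=(1_i,t)$. Each simple object over $0$ or $-1$ lies in an alternating word in $\iota$ and $\bi$, hence in some $ou^k$. Every other simple object $(v,t')$ is joined to one of these along the tree. Since adjacency is symmetric by \eqref{EqSharp}, $\cM_i$ is connected.

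It follows that a morphism $\eta$ of module functors is determined by $\eta_o$. This component is an element $T\in\Hom(X,X')$, and $T\otimes1$ is a morphism of module functors with the same component at $o$.
\end{proof}

We distinguish the simple objects
\[ m_0=(1_0,\ell)\in\cM_0,\qquad m_1=\iota m_0=(\iota,\ell)\in\cM_1.\]

\subsection{The graph of $\cM_1$}

For simple $v$ put
\[ \nu(v)=d(v)/\delta\quad(v\in\cC_{10}),\qquad \nu(v)=d(v)\quad(v\in\cC_{11}).\]
Then $\nu(\iota)=1$, and $\nu(v)\geq\delta^{-1}$ for all $v$. The graph of $\cM_1$ has three kinds of edges.

\emph{Principal edges} go from $(v,0)$ to $(v',-1)$, and are given by an orthonormal basis of $\Hom(v',v\bi)$. For $g,g'$ in this space, the trace property of standard solutions \cite{LR} gives
\[ (g^\sharp)^*g'^\sharp=\delta\,(1\otimes r^*)(gg'^*\otimes1)(1\otimes r)=\delta\,\frac{d(v')}{d(v)}\,g'^*g.\]
So any orthonormal basis may be used, and $w(e)=\nu(v')/\nu(v)$. Additivity of the dimension gives, for sums over principal edges,
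\begin{equation}\label{EqSums}
\sum_{e\textrm{ from }(v,0)}w(e)=\delta^2,\qquad \sum_{e\textrm{ to }(v',-1)}w(e)^{-1}=1.
\end{equation}
In particular $1\leq w(e)\leq\delta^2$, and each vertex meets at most $\delta^2$ principal edges.

\emph{Path edges} go from $(v,k)$ to $(v,k+1)$, for $0\leq k<\ell$, and have weight $\theta_k$.

\emph{Ray edges} go from $(v,t)$ to $(v,t')$, where $t'$ is the next vertex on a ray, and have weight $a(t,t')$.

\section{Constructing the fibre functor}

\subsection{Two lemmas}

\begin{Lem}\label{LemBlocks}
The space $H$ is an orthogonal sum of $j$-invariant subspaces of dimension at most $2$, called \emph{blocks}, each containing a unit vector $\xi$ with $\|j\xi\|=1$. If $\G$ is not of Kac type, there are $\mu>1$ and a block $H_0$ on whose unit vectors $\|j\xi\|^2$ takes every value in $[\mu^{-1},\mu]$.
\end{Lem}

\begin{proof}
Put $Q=j^*j$. Then $Qj=cj^*=jQ^{-1}$. If $\xi$ is an eigenvector of $Q$ with eigenvalue $\mu$, then $j\xi$ is one with eigenvalue $\mu^{-1}$. The span of $\xi$ and $j\xi$ is invariant under $j$ and $Q$, hence under $j^*$. So its orthogonal complement is invariant too, and we can continue there. On the unit vectors of the span, $\|j\,\cdot\,\|^2$ takes all values between $\mu$ and $\mu^{-1}$. If $\G$ is not of Kac type, we start with an eigenvalue $\mu>1$.
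\end{proof}

\begin{Def}
A \emph{coupling of weight $w$} between finite sets $I$ and $I'$ is a finite set of \emph{links}. Each link $b$ has endpoints $s_b\in I$, $s_b'\in I'$ and two masses $\beta_b,\beta_b'>0$, and we require
\[ \sum_{b:\,s_b=s}\beta_b=w\quad(s\in I),\qquad \sum_{b:\,s'_b=s'}\beta'_b=1\quad(s'\in I').\]
A link is \emph{ordinary} if $\beta_b=\beta_b'$, and \emph{special} otherwise.
\end{Def}

\begin{Lem}\label{LemCoupling}
Let $w\geq\frac12$, and let $I,I'$ be non-empty finite sets.
\begin{enumerate}
\item If $|I'|=w|I|$, there is a coupling of weight $w$ with only ordinary links.
\item Given $\mu>1$ and $C>0$, there is an integer $p=p(\mu,C)$ with the following property. Suppose $\big|\,w|I|-|I'|\,\big|\leq C$, and let $J\subseteq I$, $J'\subseteq I'$ have $p$ elements each. Then there is a coupling of weight $w$ whose special links go from $J$ to $J'$, have pairwise distinct endpoints, and satisfy $\mu^{-1}\leq\beta_b/\beta_b'\leq\mu$.
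\end{enumerate}
In both cases the coupling can be chosen so that each point of $I$ meets at most $2w+2$ ordinary links, and each point of $I'$ at most $2w^{-1}+2$.
\end{Lem}

\begin{proof}
Suppose first that positive masses with equal totals are given on $I$ and $I'$. Partition one interval in two ways, into consecutive subintervals with these lengths. Join $s$ and $s'$ by an ordinary link whenever their intervals overlap in positive length, and let this length be its mass. An interval of length $A$ overlaps at most $A/B+2$ intervals of the other partition if these all have length at least $B$. So the stated bounds hold if the masses lie in $[w/2,w]$ on $I$ and in $[\frac12,1]$ on $I'$. Taking constant masses $w$ and $1$ proves the first part.

For the second part, join $J$ to $J'$ by a perfect matching whose links have masses
\[ \beta'=\frac1{4\mu},\qquad \beta=\beta'+\frac{w|I|-|I'|}{p}.\]
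If $p$ is large enough in terms of $\mu$ and $C$, then $\beta/\beta'\in[\mu^{-1},\mu]$. In particular $\beta\leq\frac14\leq w/2$. The masses which remain to be distributed lie in $[w/2,w]$ on $I$ and in $[\frac12,1]$ on $I'$. Their totals $w|I|-p\beta$ and $|I'|-p\beta'$ agree, so the previous paragraph applies.
\end{proof}

\subsection{The construction}

\begin{Prop}\label{PropFibre}
Let $\delta>1$ and $n\geq8\delta^2+10$. Assume that $(\cC,\iota)$ is divisible, or that $\G$ is not of Kac type. Then $\ell$ and the $\theta_k$ can be chosen so that $\cM_1$ has a fibre functor $\cF$ with $\cF(m_1)=\C$.
\end{Prop}

\begin{proof}
Note that $D\geq n\geq\delta^2+3$, and that $\delta^2\geq2$ by \cite{Jon}.

\medskip
\noindent\emph{Step 1: the dimensions.} We choose finite sets $I_x$ for the vertices $x=(v,k)$ with $-1\leq k\leq\ell$. For each principal or path edge $e$ from $x$ to $y$, we also choose a coupling of weight $w(e)$ between $I_x$ and $I_y$.

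Suppose $(\cC,\iota)$ is divisible. Then all $\nu(v)$ are integers, since $\nu(v)=d(v\iota)/\delta$ for $v\in\cC_{11}$. Take $\ell=0$ and $|I_{(v,k)}|=\nu(v)$, and apply the first part of Lemma \ref{LemCoupling}.

Suppose instead that $\G$ is not of Kac type. Take $\mu$ from Lemma \ref{LemBlocks}, and put $p=p(\mu,\delta^2)$. Choose $L=2^h$ with $L/\delta\geq(\delta^2+1)p$. Put $\ell=L+h$, with $\theta_k=1$ for $k<L$ and $\theta_k=\frac12$ for $k\geq L$. Let
\[ |I_{(v,k)}|=\begin{cases}
\lceil L\nu(v)\rceil & \textrm{if }k=-1,\\
\min\big\{\lceil L\nu(v)\rceil+k,\;L\lceil\nu(v)\rceil\big\} & \textrm{if }0\leq k\leq L,\\
2^{\ell-k}\lceil\nu(v)\rceil & \textrm{if }L\leq k\leq\ell.
\end{cases}\]
The middle expression equals $\lceil L\nu(v)\rceil$ at $k=0$ and $L\lceil\nu(v)\rceil$ at $k=L$.

Consider the error $\big|\,w(e)|I_x|-|I_y|\,\big|$ of an edge $e$ from $x$ to $y$. It vanishes on the path edges of weight $\frac12$, where we use the first part of Lemma \ref{LemCoupling}. It is at most $1$ on the other path edges, and at most $w(e)\leq\delta^2$ on the principal edges. There we use the second part. A vertex $(v,k)$ with $k\leq L$ meets at most $\delta^2+1$ such edges, and its set has at least $L/\delta$ elements. So the subsets of size $p$ belonging to different edges can be taken disjoint.

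In both cases $|I_{m_1}|=1$, and every point meets at most one special link.

\medskip
\noindent\emph{Step 2: assigning blocks to links.} The ordinary links of all these couplings form a multigraph on $\bigsqcup_xI_x$. It is bipartite, by the parity of $k$. By \eqref{EqSums} and Lemma \ref{LemCoupling}, the degree of a point is at most $2\delta^2+2$ if $k=-1$, at most $4\delta^2+4$ if $k=0$, and at most $10$ if $k>0$. Thus all degrees are at most $4\delta^2+4$.

By K\H{o}nig's edge colouring theorem, which extends to infinite graphs by compactness, the ordinary links have a proper colouring with at most $4\delta^2+4$ colours. There are at least $n/2\geq4\delta^2+5$ blocks. So we can assign a block to each link in such a way that the special links receive $H_0$, and links with a common endpoint receive different blocks. By Lemma \ref{LemBlocks}, the block of a link $b$ contains a vector $\xi_b$ with
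\[ \|\xi_b\|^2=\beta_b',\qquad \|j\xi_b\|^2=\beta_b.\]

\medskip
\noindent\emph{Step 3: the isometries over the path.} Let $K_x=l^2(I_x)$, with basis vectors $[s]$. For a principal or path edge $e$ from $x$ to $y$, define $V_e:K_y\to K_x\otimes H$ by the first of the following formulas. The second is then a consequence:
\[ V_e[s']=\sum_{b:\,s'_b=s'}[s_b]\otimes\xi_b,\qquad V_e^\sharp[s]=\sum_{b:\,s_b=s}[s_b']\otimes j\xi_b.\]
Here $b$ runs through the links of the coupling of $e$. Put $V_{\bar e}=w(e)^{-1/2}V_e^\sharp$. By the definition of a coupling, $V_e$ and $V_{\bar e}$ send basis vectors to unit vectors.

Fix $x$. Each link $b$ with an endpoint $s\in I_x$ contributes one vector of $K_x\otimes H$ to these sums, namely $[s]\otimes\xi_b$ or $[s]\otimes j\xi_b$. This vector appears in the image of exactly one basis vector under exactly one $V_f$. These vectors are pairwise orthogonal by Step 2, because the blocks are $j$-invariant. Hence the $V_f$ defined so far, for $f$ leaving $x$, are isometries with orthogonal ranges.

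\medskip
\noindent\emph{Step 4: the rays.} We continue by the Jones--Wenzl recursion. Let $e$ be the outward ray edge from $x$ to $y$. Suppose that for all other edges $f$ leaving $x$, the operators $V_f$ and $V_{\bar f}$ are already defined and isometric, and that these $V_f$ have orthogonal ranges. Let $K_y$ be the orthogonal complement of their ranges in $K_x\otimes H$, and let $V_e$ be the inclusion. By \eqref{EqSharp},
\[ (V_e^\sharp)^*V_e^\sharp=D-\sum_{f\neq e}(V_f^\sharp)^*V_f^\sharp=D-\sum_{f\neq e}w(f)=w(e).\]
So $V_{\bar e}=w(e)^{-1/2}V_e^\sharp$ is an isometry, and the procedure can be repeated at $y$. The resulting family satisfies the hypotheses of Lemma \ref{LemFibre}.
\end{proof}

\section{From module categories to intermediate subfactors}

Let $\G=O_F^+$ act minimally on $M$. The two propositions below belong to the Galois theory of discrete inclusions \cite{ILP,Tom,JP}. We prove them in the form we need.

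Identify $H$ with $\sH_u$, and put $\gamma=\gamma_u$. Then $B(H^{\otimes k},H^{\otimes l})$ is identified with $\sH_u^l\sH_u^{k*}\subseteq M$. Under this identification $T\otimes1=T$, and $R$ becomes an element of $\Hom(\id,\gamma^2)\subseteq N$. Each $\cM(P)$ is a module category, with $mu=m\gamma$ and $R_m=m(R)$.

The elements $R_l=\gamma^{l-1}(R)\cdots\gamma(R)R\in\Hom(\id,\gamma^{2l})$ satisfy $R_l^*\gamma^l(R_l)=c^l$. Hence every $T\in B(H^{\otimes k},H^{\otimes l})$ can be written as
\begin{equation}\label{EqBend}
T=c^l\,(R_l^*T)\,\gamma^k(R_l),\qquad\textrm{with } R_l^*T\in B(H^{\otimes(k+l)},\C).
\end{equation}
We fix a faithful normal state $\omega$ on $N$.

Let $\cM$ be a connected module category, $m$ a simple object, and $\cF$ a fibre functor with $\cF(m)=\C$. By connectedness $\cF$ kills no simple object, so it is faithful. Put
\[ A_{lk}=\cF\big(\Hom(mu^k,mu^l)\big)\subseteq B(H^{\otimes k},H^{\otimes l})\subseteq M.\]
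These spaces satisfy
\[ A_{lk}^*=A_{kl},\qquad A_{l'l}A_{lk}\subseteq A_{l'k},\qquad \Hom(\gamma^k,\gamma^l)\subseteq A_{lk}\subseteq A_{l+1,k+1}.\]
Let $\mathscr P$ be the linear span of the $A_{0k}N$. For $x\in A_{0k}$, $y\in A_{0l}$ and $z,z'\in N$ we have
\begin{equation}\label{EqProd}
(xz)(yz')=xy\,\gamma^l(z)z',\qquad xy\in A_{0,k+l}.
\end{equation}
With \eqref{EqBend}, this shows that $\mathscr P$ is a $^*$-algebra containing $N$ and all $A_{lk}$. Its $\sigma$-weak closure $P$ will be called the \emph{intermediate subfactor of} $(\cM,m,\cF)$.

\begin{Prop}\label{PropReal}
We have $\Hom(\kappa_P\gamma^k,\kappa_P\gamma^l)=A_{lk}$. Hence $\cF$ induces an equivalence of module categories $\cM\to\cM(P)$ which sends $m$ to $\kappa_P$.
\end{Prop}

\begin{proof}
One inclusion follows from \eqref{EqHom}. For the other we may assume $l=0$, by \eqref{EqBend}. Let $x\in\Hom(\kappa_P\gamma^k,\kappa_P)$ be orthogonal to $A_{0k}$ with respect to $\omega\circ E$. It suffices to show that $x=0$.

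For $y\in A_{0k'}$, the element $f=E(x^*y)$ lies in $\Hom(\gamma^{k'},\gamma^k)$. Thus $yf^*\in A_{0k}$, and
\[ \omega(ff^*)=\omega(E(x^*yf^*))=0.\]
So $E(x^*\mathscr P)=0$. As $x\in P$, we get $E(x^*x)=0$, and $x=0$.

The last assertion follows because the $mu^k$ and the $\kappa_P\gamma^k$ generate $\cM$ and $\cM(P)$ under direct sums and subobjects.
\end{proof}

\begin{Prop}\label{PropHomom}
Let $P$ and $P'$ be two intermediate subfactors obtained in this way. Every non-zero module functor $\Phi:\cM(P)\to\cM(P')$ is unitarily isomorphic to composition with a homomorphism $\varphi:P\to P'$. The morphisms between the module functors given by $\varphi$ and $\varphi'$ are exactly the elements of $\Hom(\varphi,\varphi')$.
\end{Prop}

\begin{proof}
Put $\sigma=\Phi(\kappa_P):N\to P'$, and identify $\Phi(\kappa_P\gamma^k)$ with $\sigma\gamma^k$. Then $\Phi$ gives maps $A_{lk}\to\Hom(\sigma\gamma^k,\sigma\gamma^l)$. They preserve products and adjoints, are compatible with the inclusions $A_{lk}\subseteq A_{l+1,k+1}$, and agree with $\sigma$ on $\Hom(\gamma^k,\gamma^l)$.

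There is a faithful normal unital completely positive map $\psi:P'\to N$ with
\[ \psi(\sigma(z)y\sigma(z'))=z\psi(y)z'\qquad(y\in P',\;z,z'\in N).\]
Indeed, choose finitely many $v_i\in\Hom(\sigma,\kappa_{P'}\gamma^{k_i})$ with $\sum_iv_i^*v_i=1$, and normalize the map
\[ y\mapsto\sum_iR_{k_i}^*\,\gamma^{k_i}\big(E(v_iyv_i^*)\big)\,R_{k_i}.\]

We claim that $\psi\circ\Phi=E$ on $A_{lk}$. By \eqref{EqBend} we may take $l=0$. Let $y\in A_{0k}$, and let $e\in\End(\gamma^k)$ be the projection onto the copies of $\id$. For $v\in\Hom(\id,\gamma^k)$, the element $yv$ is a scalar. Hence $ye\in\Hom(\gamma^k,\id)$, and both maps fix $ye$. They send $y(1-e)$ into $\Hom(\gamma^k,\id)(1-e)=0$. This proves the claim.

For finitely many $x_i\in A_{0k_i}$ and $z_i\in N$, put $x=\sum_ix_iz_i$ and $\varphi(x)=\sum_i\Phi(x_i)\sigma(z_i)$. The claim gives
\[ \psi(\varphi(x)^*\varphi(x))=E(x^*x).\]
So $\varphi$ is well defined and injective on $\mathscr P$. It is multiplicative by \eqref{EqProd}. By \eqref{EqBend} it agrees with $\Phi$ on each $A_{lk}$, so it preserves adjoints. It carries the faithful normal state $\omega\circ E$ to the faithful normal state $\omega\circ\psi$. Therefore it extends to a normal homomorphism $P\to P'$. Composition with $\varphi$ agrees with $\Phi$ on the objects $\kappa_P\gamma^k$ and the morphisms between them, which proves the first assertion.

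A morphism $\eta$ between the module functors given by $\varphi$ and $\varphi'$ has the same component $T\in P'$ at every $\kappa_P\gamma^k$, and is determined by $T$. This element intertwines $\varphi$ and $\varphi'$ on $N$. By naturality it also does so on each $A_{lk}$, so $T\in\Hom(\varphi,\varphi')$. Conversely, every such $T$ defines a morphism of module functors.
\end{proof}

\section{The standard invariants of inclusions of coideals}

We first prove the obstruction in the Kac case. It is an analogue of the divisibility which follows from freeness over coideal subalgebras of finite-dimensional Hopf algebras \cite{Skr}. The proof uses traces on module categories, in the spirit of \cite{Sch}.

\begin{Prop}\label{PropKac}
Let a compact quantum group of Kac type act minimally on $M$, and let $P_0\subseteq P_1$ be intermediate subfactors with finite index. Then their standard invariant is divisible.
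\end{Prop}

\begin{proof}
Let $\iota:P_0\to P_1$ be the inclusion, and write $\kappa_i=\kappa_{P_i}$. We have $r\in P_0$, $\bar r\in P_1$ and $r^*\bi(\bar r)=1$. Composition with $\iota$ maps $\cM(P_0)$ to $\cM(P_1)$.

We check that composition with $\bi$ maps $\cM(P_1)$ to $\cM(P_0)$. It suffices to treat $\bi\kappa_1$. The finite index expectation of $P_0$ onto $\bi(P_1)$ maps $\End(\bi\kappa_1)$ to $\C$, so this algebra is finite-dimensional. Let $e$ be a minimal projection in it. For $x\in(\sH_U\cap P_1)^*$ we have
\[ \bi(x)r\in\Hom(\kappa_0\gamma_U,\bi\kappa_1),\qquad \bi(xz)r=\bi(x)rz\quad(z\in N).\]
If all $e\,\bi(x)r$ vanished, (M2) would give $e\,\bi(P_1)r=0$, and hence $e=e\,\bi(\bar r^*)r=0$. So every simple summand of $\bi\kappa_1$ is contained in some $\kappa_0\gamma_U$, as required.

For $m\in\cM(P_i)$, consider the finite-dimensional Hilbert space
\[ K_m=\{k\in M\mid kz=m(z)k\textrm{ for all }z\in N\}.\]
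Morphisms act on these spaces by left multiplication. Let $\Tr_m$ be the resulting unnormalized trace on $\End(m)$. It takes integer values on projections.

Put $\phi(y)=r^*\bi(y)r$ for $y\in P_1$, and $\bar\phi(y)=\bar r^*y\bar r$ for $y\in P_0$. The map $\phi$ is $P_0$-bimodular, with $\phi(1)=\delta$. For $m\in\cM(P_0)$ and $m'\in\cM(P_1)$, these maps send $\End(\iota m)$ to $\End(m)$ and $\End(\bi m')$ to $\End(m')$. We claim that
\begin{equation}\label{EqTraces}
\Tr_m\circ\,\phi=\delta\Tr_{\iota m},\qquad \Tr_{m'}\circ\,\bar\phi=\delta^{-1}\Tr_{\bi m'}.
\end{equation}

By bimodularity, it is enough to prove the first identity for $m=\kappa_0\gamma_U$. Then $K_m=K_{\iota m}=\sH_U$. Because the quantum group is of Kac type, the entrywise adjoint $\bar U$ of $U$ is again a unitary representation. Let $(s_i)$ and $(\bar s_i)$ be the corresponding bases of $\sH_U$ and $\sH_{\bar U}$. Then $R_U=\sum_is_i\bar s_i$ lies in $N$, and $R_U^*yR_U$ is the trace of $y$ for every $y\in B(\sH_U)$. Hence
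\[ \Tr_m(\phi(y))=R_U^*\phi(y)R_U=\phi(R_U^*yR_U)=\delta\Tr_{\iota m}(y).\]
For the second identity, note that $\phi(\bar r\bar r^*)=1$. So for $y\in\End(\bi m')$,
\[ \Tr_{\bi m'}(y)=\Tr_{\bi m'}(\phi(\bar r\bar r^*y))=\delta\Tr_{\iota\bi m'}(\bar r\bar r^*y)=\delta\Tr_{m'}(\bar r^*y\bar r).\]
This proves \eqref{EqTraces}.

Finally, let $X\in\cC_{10}$ be simple, and given by a projection $e\in\End(W)$ with $W=(\iota\bi)^k\iota$. Its dimension is the scalar $d(X)=\phi\circ(\bar\phi\circ\phi)^k(e)$. Regard $e$ as an element of $\End(W\kappa_0)$. Since $K_{\kappa_0}=\C$, repeated use of \eqref{EqTraces} gives
\[ d(X)=\delta\,\Tr_{W\kappa_0}(e)\in\delta\mathbb N.\qedhere\]
\end{proof}

\begin{Theorem}\label{TheoMain}
Let a compact quantum group $\G$ act minimally on a factor $M$, and let $(\cC,\iota)$ be an irreducible standard invariant of index $\delta^2$. Consider the following statement.
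\begin{center}
$(*)$\quad There are coideals $B_0\subseteq B_1$ such that $M(B_0)\subseteq M(B_1)$\\ has finite index and standard invariant $(\cC,\iota)$.
\end{center}
\begin{enumerate}
\item If $\G$ is of Kac type, then $(*)$ implies that $(\cC,\iota)$ is divisible.
\item If $\G=O_F^+$ with $F$ of size $n\geq8\delta^2+10$, then $(*)$ holds if and only if $(\cC,\iota)$ is divisible or $\G$ is not of Kac type.
\end{enumerate}
\end{Theorem}

\begin{proof}
As explained in Section \ref{SecMin}, we may take $N$ of type III and work with intermediate subfactors. The first part, and the necessity in the second, follow from Proposition \ref{PropKac}.

For the sufficiency, the case $\delta=1$ is trivial. Let $\delta>1$, and take $\cM_0$, $\cM_1$ and $\cF$ as in Proposition \ref{PropFibre}. Let $P_1$ be the intermediate subfactor of $(\cM_1,m_1,\cF)$, and $P_0$ that of $(\cM_0,m_0,\cF\circ\iota)$. The spaces $A_{lk}$ defining $P_0$ are contained in those defining $P_1$, so $P_0\subseteq P_1$. Proposition \ref{PropReal} identifies $\cM_i$ with $\cM(P_i)$. Under these identifications, the module functor $\iota$ becomes composition with the inclusion $P_0\subseteq P_1$.

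By Proposition \ref{PropFull}, $\cC$ embeds fully and faithfully in the C$^*$-$2$-category of module functors between $\cM_0$ and $\cM_1$. By Proposition \ref{PropHomom}, the latter embeds fully and faithfully in the C$^*$-$2$-category of homomorphisms between $P_0$ and $P_1$. The composite sends $\iota$ to the inclusion. So the inclusion has a conjugate, hence finite index, and its standard invariant is $(\cC,\iota)$.
\end{proof}

The auxiliary factor $M$ can be removed by using Ueda's free product actions \cite{Ued1}.

\begin{Cor}\label{CorUniv}
There is a compact quantum group $\mathbb U$ with the following property. For every irreducible standard invariant $(\cC,\iota)$, there are coideals $P_0\subseteq P_1\subseteq\Linf(\mathbb U)$ which are factors and form an irreducible subfactor with standard invariant $(\cC,\iota)$. In particular, every number in
\[ \{4\cos^2(\pi/k)\mid k\geq3\}\cup[4,\infty)\]
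is the Jones index of an irreducible inclusion of coideals of $\mathbb U$.
\end{Cor}

\begin{proof}
For each $n\geq2$ choose a non-Kac quantum group $\G_n=O_F^+$ with $F$ of size $n$. Let $\mathbb U$ be the free product \cite{Wan} of all the $\G_n$ and the dual of the free group $\mathbb F_2$. Given $(\cC,\iota)$, take $n\geq8\delta^2+10$. The reduced free product
\[ M=\Linf(\G_n)*\mathscr L(\mathbb F_2)\subseteq\Linf(\mathbb U)\]
satisfies $\Delta(M)\subseteq M\bar\otimes M$.

On the underlying Hopf $^*$-algebra of $M$, let $\pi$ be the homomorphism which is the identity on the first free factor and the counit on the second. The coaction $\alpha=(\id\otimes\pi)\Delta$ preserves the Haar state, so it extends to an action of $\G_n$ on $M$. All irreducible representations appear in it, and its fixed point algebra contains $\mathscr L(\mathbb F_2)$. The relative commutant of $\mathscr L(\mathbb F_2)$ in $M$ is trivial \cite[Section 3]{Ued2}. So the action is minimal.

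Theorem \ref{TheoMain} now gives factors $P_i=M(B_i)$ with the required standard invariant. The identity $(\id\otimes\alpha)\Delta=(\Delta\otimes\id)\alpha$ shows that $\Delta(P_i)\subseteq M\bar\otimes P_i$. So the $P_i$ are coideals of $\Linf(\mathbb U)$.

For the last assertion, take the Temperley--Lieb--Jones invariants \cite{Jon,Pop}.
\end{proof}

\noindent\emph{Remarks:}
\begin{enumerate}
\item Two coideals are needed. If $P_0=N$, then $\cC_{00}$ consists of representations of $\G$, and so has no object of dimension strictly between $1$ and $2$. This already excludes the index $4\cos^2(\pi/5)$.
\item Every algebra between $M(B_0)$ and $M(B_1)$ again comes from a coideal. Hence the lattice of intermediate subfactors of any irreducible subfactor of finite index is an interval in the lattice of coideals of some $O_F^+$.
\end{enumerate}

\end{document}
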